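\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\PB}{\overline{\cal P}}

\begin{document}

\begin{center}
{\large\bf Tachyon Lumps and Brane Descent Relations on a Torus\\[1ex]
in $p$-adic String Theory}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ghoshal and Sen identified the Gaussian lumps of $p$-adic string theory with
D-branes in flat space. We extend their descent relations to rectangular tori
of any dimension and any radii, finite or infinite, and prove a converse. Up
to translations and sign, exactly one static solution of finite tension has a
single tachyonic mode. It is a product of one-dimensional profiles, and it is
lighter than every other non-zero solution. On a circle the lump exists
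precisely for $R>1/\sqrt2$, and its tension increases strictly with $R$ to the
flat space value.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}\label{s1}

According to Sen's conjectures \cite{Sen}, the lower dimensional D-branes of
bosonic string theory are lumps of the open string tachyon. The $p$-adic
string \cite{FO} is a good place to test this, since its tree level action and
a family of Gaussian lumps are known in closed form \cite{BFOW}. Ghoshal and
Sen \cite{GS} showed that the tensions of these lumps obey descent relations,
and that amplitudes with at most two excited states match those of Dirichlet
branes. Minahan \cite{Min} then found the full fluctuation spectrum and
extended the match to all tree amplitudes.

These results concern one explicit family in flat space. They do not say
whether other solutions could pass for an elementary brane. Nor do they cover
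compact transverse directions, which are the usual setting for lumps in string
field theory \cite{MSZ}. The closest work on the compact problem that we know
is by Biswas, Cembranos and Kapusta \cite{BCK}. For odd $p$ they found two
families of solutions on a (thermal) circle by expansions and numerical
iteration, and observed that one family merges with the constant solution at a
critical radius. They did not prove existence or uniqueness, and in several
dimensions they assumed a product form. The theorems of \cite{MZ,VV} concern
time dependent solutions, which obey a different integral equation.

In this paper we treat both questions in any number of dimensions. Let $M$ be
a product of circles of radii $R_1,\ldots,R_n$, where $R_i=\infty$ stands for
a line, and put $R_c=1/\sqrt2$ in the units of \cite{GS}. We consider real
static solutions on $M$ of finite tension, for any integer $p\ge2$. A solution
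is called {\em single-peaked} along a circle if, for some choice of origin of
the angle $\theta$, it is even in $\theta$ and non-increasing on $[0,\pi]$ at
all values of the other coordinates. We prove the following.
\begin{itemize}
\item[(A)] A circle carries a non-constant, positive, single-peaked solution
if and only if $R>R_c$. This solution $f_R$ is unique up to translation. It
has one tachyon, with $m^2=-2$, and one massless mode. All its other modes are
massive.

\item[(B)] Put $f_R=1$ for $R\le R_c$, and let $f_\infty$ be the Gaussian
lump. A non-zero solution on $M$ has exactly one tachyon if and only if
\be\label{main}
\phi(x)=\pm\prod_{i=1}^n f_{R_i}(x^i-x_0^i)\,,
\ee
the minus sign being allowed only for odd $p$. Every other non-zero solution
has at least two tachyons and strictly larger tension.

\item[(C)] The positive solutions which are single-peaked along every circle
are exactly those obtained from the positive product \eqref{main} by replacing
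any set of its compact factors by $1$. Every positive solution, single-peaked
or not, is constant along each circle with $R_i\le R_c$.

\item[(D)] Let $\tau(R)=\int f_R^{p+1}dx$, taken over the circle. Passing from
a brane wrapped on a circle of radius $R>R_c$ to one localised on it
multiplies the energy by $\tau(R)/2\pi R$, whatever the dimension of the brane
and the other radii. This factor decreases strictly from $1$ to $0$ on
$(R_c,\infty)$. The function $\tau(R)$ increases strictly from $2\pi R_c$ to
the flat space ratio $T_{q-1}/T_q$ of \cite{GS}.

\item[(E)] Up to translation and sign, the non-constant solutions on a circle
of radius $R$ are the arrays $f_{R/N}$ with $1\le N<R/R_c$ and, for odd $p$,
exactly one sign-changing solution of minimal period $2\pi R/N$ for each
$N\ge1$.
\end{itemize}
The main result is (B). It assumes no positivity, symmetry or product form.

Section \ref{s2} sets up the problem and deals with the non-compact
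directions. Section \ref{s3} constructs $f_R$ and finds its tachyonic and
massless modes. Section \ref{s4} proves uniqueness and factorisation on a
torus, and section \ref{s5} proves the statements about tensions. Section
\ref{s6} proves (E), and section \ref{s7} discusses consequences and
limitations.

\section{Static solutions of $p$-adic string theory}\label{s2}

The tachyon action in $d$ dimensions is \cite{BFOW}
\be
S=\frac1{g^2}\,\frac{p^2}{p-1}\int d^dx\left[-\frac12\,\phi\,
p^{-\frac12\Box}\phi+\frac{\phi^{p+1}}{p+1}\right].
\ee
Let $\phi$ depend only on $n=d-q-1$ spatial coordinates, which parametrise
$M$. We use the equation of motion in its usual integral form,
\be\label{eom}
\phi=K\phi^p\,,\qquad K=p^{\frac12\Delta}\,.
\ee
Here $K$ is convolution with a Gaussian of variance $t=\ln p$ in each
coordinate. It is a positive definite operator with a strictly positive
kernel. The energy per unit $q$-volume of a solution, which we call its
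tension, is
\be
T_{d-1}\,\tau[\phi]\,,\qquad \tau[\phi]=\int_M\phi^{p+1}\,,\qquad
T_{d-1}=\frac1{2g^2}\,\frac{p^2}{p+1}\,.
\ee
Finite tension means $\phi\in L^{p+1}(M)$. By \eqref{eom} and H\"older's
inequality such a solution is bounded and tends to zero at infinity. It is
then real analytic, with bounded derivatives. For even $p$ every non-zero
solution is positive.

The basic solutions of \cite{BFOW,GS} are:
\begin{itemize}
\item $\phi=0$, the vacuum, and $\phi=1$, the space-filling brane.
\item Products, over non-compact directions, of the Gaussian
\be\label{gauss}
f_\infty(x)=p^{\frac1{2(p-1)}}e^{-\beta x^2/2}\,,\qquad
\beta=\frac{p-1}{p\,t}\,.
\ee
Each factor multiplies the tension by
\be
\frac{T_{q-1}}{T_q}=\tau(\infty)=
p^{\frac p{p-1}}\sqrt{\frac{2\pi\ln p}{p^2-1}}\,.
\ee
\end{itemize}

A fluctuation $w(x)\sigma(x_\parallel)$ about a non-zero solution, with
$\Box_\parallel\sigma=m^2\sigma$, solves the linearised equation when
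\be\label{lin}
Lw\equiv pK(\phi^{p-1}w)=\mu w\,,\qquad \mu=p^{-m^2/2}\,.
\ee
The operator $L$ is compact, self-adjoint and positive definite on the space
$\HH$ with inner product $(v,w)=\int\phi^{p-1}vw$. The {\em number of
tachyons} is the number of eigenvalues $\mu>1$, counted with multiplicity. It
is the Morse index of the static energy. For $f_\infty$ the eigenvalues are
$p^{1-j}$, $j=0,1,\ldots$, each simple \cite{Min}.

For every solution,
\be\label{modes}
L\phi=p\,\phi\,,\qquad L\,\partial_i\phi=\partial_i\phi\,,
\ee
so there is always a tachyon with $m^2=-2$. By the Perron--Frobenius theorem,
the largest eigenvalue of $L$ is simple, and its eigenfunction is the only one
of constant sign. Hence {\em a solution with one tachyon has constant sign},
and we may take it to be positive.

\paragraph{Non-compact directions.}
Let $\phi$ be a bounded positive solution which tends to zero at infinity. We
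show that it is Gaussian along each line in $M$.

First, $\phi$ decays exponentially. Let $r$ be the distance from the origin in
the non-compact directions, and put $\omega_N=e^{\min(r,N)}$. There is a
constant $C$, independent of $N$, with
$\sup\omega_N|Kh|\le C\sup\omega_N|h|$ for all bounded $h$. Choose $r_0$ so
that $\phi^{p-1}\le1/2C$ for $r\ge r_0$. Then $S_N=\sup\omega_N\phi$ obeys
$S_N\le\max(Ce^{r_0}\sup\phi^p,\,S_N/2)$, and so is bounded in $N$.

For a non-compact coordinate $x$, the function
$w=\beta x\phi+\partial_x\phi$ therefore lies in $\HH$. The identity
$K(xh)=xKh+t\,\partial_xKh$ and \eqref{modes} give
\be
Lw=p\beta x\phi+(p\beta t+1)\,\partial_x\phi=p\,w\,.
\ee
The eigenvalue $p$ is simple, so $w=\beta x_0\phi$ for a constant $x_0$.
Integrating,
\be\label{line}
\phi=f_\infty(x-x_0)\,\chi\,,
\ee
where $\chi$ solves \eqref{eom} in the remaining coordinates.

\paragraph{The heat kernel on a circle.}
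With $\theta=x/R$, the operator $K$ multiplies $e^{ik\theta}$ by
$\lambda^{k^2}$, where
\be
\lambda=p^{-1/2R^2}\,.
\ee
Thus $R>R_c$ is equivalent to $p\lambda>1$. We shall use three classical
facts.
\begin{itemize}
\item[(H1)] On odd functions $K$ acts by the Dirichlet heat kernel of
$(0,\pi)$. This kernel lies between two positive multiples of
$\sin\theta\sin\theta'$, and it dominates the Dirichlet kernel of any
subinterval.

\item[(H2)] On even functions $K$ acts by the Neumann heat kernel of
$[0,\pi]$, whose ordered $2\times2$ minors are non-negative \cite{KM}. By the
Cauchy--Binet formula, if $h>0$ and $\tilde h$ are even and $\tilde h/h$ is
non-increasing (or non-decreasing) on $[0,\pi]$, then so is $K\tilde h/Kh$.

\item[(H3)] If $h\ne0$ changes sign $N$ times around the circle, then $Kh$ has
at most $N$ zeros, counted with multiplicity. This is Sturm's theorem
\cite{Sturm}: the heat flow does not create sign changes, and a zero of order
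$j$ comes from $j$ simple zeros at slightly earlier times.
\end{itemize}
From now on, monotonicity in $\theta$ always refers to $[0,\pi]$.

\section{The solitonic brane on a circle}\label{s3}

We obtain $f_R$ by iterating the map
\be
\Phi h=\frac{Kh^p}{\|Kh^p\|_{p+1}}\,.
\ee
Similar rescaled iterations were used numerically in \cite{MS,BCK}. A fixed
point obeys $Kh^p=ch$ with $c>0$, and then $c^{-1/(p-1)}h$ solves \eqref{eom}.

\paragraph{Limit points of the iteration.}
Let $h\ne0$ be continuous, and non-negative if $p$ is even. For $n\ge1$ put
$h_n=\Phi^nh$, $N_n=\|Kh_n^p\|_{p+1}$ and $J_n=\int h_n^pKh_n^p>0$. As in the
power method for operator norms \cite{Boyd}, the H\"older and Cauchy--Schwarz
inequalities give
\be
J_n=N_n\int h_n^ph_{n+1}\le N_n=\int h_{n+1}^pKh_n^p\le\sqrt{J_nJ_{n+1}}\,.
\ee
Hence $J_n\le N_n\le J_{n+1}$. Both sequences are bounded, so they have a
common positive limit, and $\int h_n^p\,\Phi h_n\to1$. Since $K$ is smoothing,
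the $h_n$ form a precompact set in the uniform norm. The equality case of
H\"older's inequality now shows that {\em every limit point of the sequence is
a fixed point of $\Phi$}.

\paragraph{An invariant class of profiles.}
Let $\PP$ be the set of finite products
\be\label{class}
P(\theta)=c\prod_{j=1}^N(1+r_j\cos\theta)\,,\qquad c>0\,,\quad 0<r_j\le1\,,
\quad N\ge0\,,
\ee
and let $\PB$ be the set of their non-zero uniform limits. Members of $\PB$
are non-negative, even and non-increasing. For $\kappa>0$ the function
\be
E_\kappa=e^{\kappa\cos\theta}=\lim_{N\to\infty}
\Big(1+\frac\kappa N\cos\theta\Big)^N
\ee
belongs to $\PB$.

Put $\zeta=e^{i\theta}$. An even trigonometric polynomial $P$ of degree $N$
has the form \eqref{class} exactly when $\zeta^NP$ has positive coefficients
and only real zeros, since these zeros are then negative and come in
reciprocal pairs. Laguerre's theorem \cite{PS} states that if
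$\sum c_j\zeta^j$ has only real zeros and $0<\lambda<1$, then so has
$\sum\lambda^{j^2}c_j\zeta^j$. Now $K$ multiplies the $j$-th coefficient of
$\zeta^NP$ by $\lambda^{(j-N)^2}$. This differs from $\lambda^{j^2}$ only by a
constant and a rescaling of $\zeta$, so $K$ preserves $\PP$. Products also
preserve $\PP$. Therefore $\Phi$ preserves $\PB$.

In the next two steps, $\phi\in\PB$ is a non-constant solution. We write $h_k$
for the Fourier coefficients of a function $h$, and $a_k,b_k,c_k$ for those of
$\phi,\phi^p,\phi^{p-1}$. These are non-negative and even in $k$, and
$a_k=\lambda^{k^2}b_k$. Monotonicity of $\phi$ gives $a_1>0$. The inequality
$b_{k+1}\ge a_ka_1a_0^{p-2}$ then shows that they are all positive.

\paragraph{The critical radius.}
Newton's inequalities for polynomials with real zeros give
$a_{k-1}a_{k+1}\le a_k^2$ in $\PP$, and hence in $\PB$. So
$a_{k+1}\le\rho\,a_k$ for $k\ge0$, where $\rho=a_1/a_0<1$. In particular, for
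$j\ge1$,
\be
(j+1)a_{j+1}-(j-1)a_{j-1}\le2a_{j+1}\le2\rho\,a_j\,,
\ee
and the first inequality is strict for $j\ge2$. The first Fourier coefficient
of $(\phi^p)'=p\phi^{p-1}\phi'$ now gives
\begin{align}
b_1&=p\Big[a_1c_0+\sum_{j\ge1}\big((j+1)a_{j+1}-(j-1)a_{j-1}\big)c_j\Big]
\nonumber\\
&<p\rho\Big[a_0c_0+2\sum_{j\ge1}a_jc_j\Big]=p\rho\,b_0\,.
\end{align}
Since $\rho=\lambda b_1/b_0$, we get $p\lambda>1$. Thus {\em for $R\le R_c$
the only solution in $\PB$ is $\phi=1$}.

\paragraph{The fluctuation spectrum.}
We show that $\phi$ has one tachyon and one massless mode. In the odd sector,
$-\phi'$ is non-negative on $(0,\pi)$. By (H1) and the Perron--Frobenius
theorem, its eigenvalue $1$ is simple and is the largest in that sector.

For the even sector we use an ordering of Fourier coefficients. Total
positivity in momentum space was used for spectral problems of solitary waves
by Albert \cite{Albert}. For real even functions write
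\be
v\prec w\qquad\hbox{if}\qquad v_jw_k\ge v_kw_j\quad\hbox{for all }0\le j<k\,.
\ee
When all $v_k$ are positive, this says that $w_k/v_k$ is non-decreasing for
$k\ge0$. The relation survives $L^2$ limits, the action of $K$ on both sides,
and positive linear combinations of $w$'s at fixed $v$.

It also survives multiplication of both sides by a member of $\PB$. Indeed,
multiplication by $1+r\cos\theta$ acts as
\be
v_0\to v_0+rv_1\,,\qquad v_k\to v_k+\tfrac r2(v_{k-1}+v_{k+1})\quad(k\ge1)\,.
\ee
In a non-negative tridiagonal matrix, only the contiguous principal
$2\times2$ minors can be negative. Here they equal $1-r^2/2$ or $1-r^2/4$. So
all $2\times2$ minors are non-negative, and the Cauchy--Binet formula gives
the claim.

The key inequality is
\be\label{key}
\phi^p\prec-\phi^{p-2}\phi'^2\,.
\ee
Since $\phi=K\phi^p$ is a $C^1$ limit of members of $\PP$, it is enough to
prove this for $P$ as in \eqref{class}. With $P_i=P/(1+r_i\cos\theta)$,
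\be\label{sum}
-P^{p-2}P'^2=\sum_{i,j}r_ir_j\,(-\sin^2\theta)\,P_iP_jP^{p-2}\,.
\ee
The coefficients of $-\sin^2\theta$ at $k=0,1,2$ are $-\frac12,0,\frac14$.
Those of $(1+r_i\cos\theta)(1+r_j\cos\theta)$ are positive, and both sequences
vanish for $k>2$. Hence
\be
(1+r_i\cos\theta)(1+r_j\cos\theta)\prec-\sin^2\theta\,.
\ee
Multiplying by $P_iP_jP^{p-2}\in\PP$ and summing as in \eqref{sum} proves
\eqref{key}.

Write $(-\phi^{p-2}\phi'^2)_k=\delta_kb_k$. By \eqref{key}, $\delta_k$ is
non-decreasing in $|k|$. It is not constant, because $\delta_0<0$ while
$\sum_k\delta_kb_k=0$, as $\phi'(0)=0$.

Let $\mu>0$ be the largest eigenvalue of $L$ on even functions orthogonal to
$\phi$ in $\HH$. Consider the closed cone ${\cal C}=\{w:\phi\prec w\}$. It is
unchanged by adding multiples of $\phi$. It is preserved by $L$, since
$\phi\prec w$ implies $\phi^p\prec\phi^{p-1}w$ and then $\phi\prec Lw$. It
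contains the functions $-\sum_{|k|\le N}a_ke^{ik\theta}$, whose span is dense
among even functions. So some $v\in{\cal C}$, orthogonal to $\phi$, has a
non-zero component in the eigenspace of $\mu$. Then $w=\lim\mu^{-n}L^nv$ is an
eigenfunction in $\cal C$. Writing $w_k=\gamma_ka_k$, we see that $\gamma_k$
is non-decreasing in $|k|$ and not constant. Orthogonality to $\phi$ reads
\be\label{orth}
\sum_ka_kb_k\gamma_k=0\,.
\ee

Differentiating \eqref{eom} twice gives
\be
\phi''=L\phi''+p(p-1)K(\phi^{p-2}\phi'^2)\,.
\ee
Take the inner product with $w$, and use
$(\phi^{p-1}w)_k=\mu\gamma_kb_k/p$, which follows from \eqref{lin}. The result
is
\be\label{cov}
(1-\mu)\sum_ka_kb_k\,\gamma_k\,k^2=p(p-1)\sum_ka_kb_k\,\gamma_k\,\delta_k\,.
\ee
All the functions involved are smooth, so the sums converge absolutely. By
\eqref{orth}, the sum on the right is a positive multiple of
\be
\sum_{j,k}a_jb_j\,a_kb_k\,(\gamma_j-\gamma_k)(\delta_j-\delta_k)\,.
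\ee
Every term here is non-negative, and those with $j=0$ and large $k$ are
positive. The sum on the left of \eqref{cov} is positive for the same reason.
Hence $\mu<1$, and every even mode other than $\phi$ is massive.

As a check, a Gaussian profile has $\delta_k=k^2/p^2+{\rm const}$. Then
\eqref{cov} gives $\mu=1/p$, in agreement with \cite{Min}.

\paragraph{Convergence of the iteration.}
For $R\le R_c$ every limit point of $\Phi^nE_\kappa$ is constant, and we set
$f_R=1$. Now let $R>R_c$. For small $\epsilon>0$,
\be
\ln KE_\epsilon^p=p\lambda\,\epsilon\cos\theta+O(\epsilon^2)
\ee
in $C^2$. The remainder is even, so its derivative is
$O(\epsilon^2)\sin\theta$. Since $p\lambda>1$, the ratio
$\Phi E_\epsilon/E_\epsilon$ is non-increasing. By (H2) and induction, so is
$\Phi^nE_\kappa/E_\epsilon$ for all $\kappa\ge\epsilon$. As $\epsilon$ can be
taken arbitrarily small, every limit point of $\Phi^nE_\kappa$, for any
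$\kappa>0$, is a non-constant fixed point in $\PB$.

At such a point, the derivative of $\Phi$ on even continuous functions is $L$
followed by the projection orthogonal to $\phi$. It is compact, with spectral
radius $\mu<1$. So the fixed point attracts a neighbourhood of itself. It
follows that $\Phi^nE_\kappa$ converges, and that its limit is locally
constant in $\kappa$. The limit is therefore the same for all $\kappa>0$. We
call the corresponding solution $f_R$.

In summary, for every finite $R$ and every $\kappa>0$,
\be\label{conv}
\Phi^nE_\kappa\longrightarrow f_R/\|f_R\|_{p+1}\quad\hbox{uniformly.}
\ee
The solution $f_R$ is non-constant exactly for $R>R_c$, and it then has the
spectrum stated in (A). For all $0<R\le\infty$, the operator $L$ of $f_R$ has
the simple eigenvalue $p$ and no other eigenvalue above $1$. (For $R\le R_c$
its eigenvalues are $p\lambda^{k^2}$.)

\section{Solitonic $q$-branes on a torus}\label{s4}

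By \eqref{line} we may remove the non-compact directions from any positive
solution. We therefore consider $\phi(\theta,y)>0$ on the product of a circle
of radius $R$ with a torus $Y$, which may be a point.

\paragraph{A single-peaked solution factorises.}
Suppose that $\phi$ is even and non-increasing in $\theta$, and that
$\partial_\theta\phi$ is not identically zero. Applying (H1) to
$\partial_\theta\phi=L\,\partial_\theta\phi$, we find $0<\kappa_1<\kappa_2$
with
\be\label{sand}
\kappa_1\sin\theta\le-\partial_\theta\ln\phi\le\kappa_2\sin\theta
\qquad\hbox{on }[0,\pi]\times Y\,.
\ee
So $\phi/E_{\kappa_1}$ is non-increasing and $\phi/E_{\kappa_2}$ is
non-decreasing in $\theta$.

Write $K=K_\theta K_y$. For any positive even $h(\theta)$, \eqref{eom} gives
\be
\frac{\phi}{K_\theta h^p}=K_y\left[\frac{K_\theta\phi^p}{K_\theta h^p}\right].
\ee
By (H2) and the positivity of $K_y$, if $\phi/h$ is non-increasing (or
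non-decreasing) in $\theta$ for all $y$, then so is $\phi/\Phi h$. We iterate
this, starting from $E_{\kappa_1}$ and from $E_{\kappa_2}$. By \eqref{conv},
$\phi/f_R$ is both non-increasing and non-decreasing. Hence
\be\label{split}
\phi(\theta,y)=f_R\,\chi(y)\,,\qquad \chi=K_y\chi^p\,.
\ee
Taking $Y$ to be a point completes the proof of (A). Applying \eqref{split} to
one circle after another proves the first part of (C).

\paragraph{A solution with one tachyon is single-peaked.}
Here we adapt a reflection argument which Pacella and Weth \cite{PW} gave for
elliptic equations. Put $V=p\phi^{p-1}$. If there is one tachyon, then
$0<L\le1$ on the orthogonal complement of $\phi$. On that space
$(Lv,Lv)\le(v,Lv)$, with equality only if $Lv=v$. Setting $h=Vv$ and
$\eta=Kh=Lv$, we obtain
\be\label{index}
\int\phi^p\eta=0\quad\Longrightarrow\quad\int V\eta^2\le\int h\,\eta\,,
\ee
with equality only if $h=V\eta$.

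Let $\sigma_\alpha$ be the reflection $\theta\to2\alpha-\theta$, and let
$D_\alpha$ be the region $\alpha<\theta<\alpha+\pi$. Put
$V_\alpha=\frac12(V+V\circ\sigma_\alpha)$. By (H1), the operator $KV_\alpha$
on functions odd under $\sigma_\alpha$ has a simple largest eigenvalue
$\nu_\alpha$. Its normalised eigenfunction $\eta_\alpha$, chosen positive on
$D_\alpha$, depends continuously on $\alpha$. Since
$\eta_{\alpha+\pi}=-\eta_\alpha$, we can fix an $\alpha$ for which
$\int\phi^p\eta_\alpha=0$.

Apply \eqref{index} with $h=V_\alpha\eta_\alpha/\nu_\alpha$. As
$\eta_\alpha^2$ is even under $\sigma_\alpha$, we have
$\int V\eta_\alpha^2=\int V_\alpha\eta_\alpha^2$, and so $\nu_\alpha\le1$. If
$\nu_\alpha=1$, the equality condition gives $V=V_\alpha$, so that
$\phi=\phi\circ\sigma_\alpha$.

If $\nu_\alpha<1$, put $w=\phi-\phi\circ\sigma_\alpha$. Convexity of
$s\mapsto s^{p-1}$ gives
$|\phi^p-\phi^p\circ\sigma_\alpha|\le V_\alpha|w|$. Hence
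$|w|\le K_D(V_\alpha|w|)$ on $D_\alpha$, where $K_D$ is the Dirichlet heat
operator. Integrating against $V_\alpha\eta_\alpha$,
\be
\int_{D_\alpha}V_\alpha\eta_\alpha|w|\le
\nu_\alpha\int_{D_\alpha}V_\alpha\eta_\alpha|w|\,,
\ee
which forces $w=0$.

In both cases $\phi$ is symmetric and $V_\alpha=V$. Now $\partial_\theta\phi$
is odd, and it is fixed by $KV_\alpha$. Since $\nu_\alpha\le1$, it is a
multiple of $\eta_\alpha$, possibly zero. Thus $\phi$ is single-peaked, with
origin at $\alpha$ or $\alpha+\pi$.

\paragraph{Classification.}
For a product of solutions in separate variables, $L/p$ is the tensor product
of the operators $L_i/p$ of the factors. In terms of masses,
\be\label{mass}
m^2+2=\sum_i(m_i^2+2)\,.
\ee
For positive factors, each $L_i/p$ has the simple largest eigenvalue $1$. So
the product has one tachyon if and only if every factor has one tachyon. In
particular \eqref{main} has one tachyon.

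Conversely, let $\phi$ be a solution on $M$ with one tachyon. By section
\ref{s2} it is, up to sign, a product of Gaussians and a positive solution on
a compact torus. The latter has one tachyon, so it is single-peaked along
every circle. By \eqref{split} it is a product of factors $f_{R_i}$ and $1$. A
factor $1$ on a circle with $R_i>R_c$ has the extra eigenvalue $p\lambda>1$,
and is excluded. This proves (B), apart from the statement about tension.

\paragraph{A bound on the width of any positive solution.}
Let $\phi(x,y)$ be a bounded positive solution with period $2\pi R$ in $x$. We
allow $R=\infty$, in which case neither periodicity nor decay is assumed. We
claim that
\be\label{width}
\partial_x^2\ln\phi\ge(\ln f_R)''(0)\,,
\ee
where primes now denote $x$ derivatives. The proof uses sum and difference
variables, as in Ginibre's correlation inequalities \cite{Gin}.

Call an even function $\psi$ {\em admissible} if
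$\psi(s-s')\phi(s+s',y)$ is a positive semi-definite kernel in $s,s'$ for
every $y$. The kernel $\psi_0$ of $K_x$ is admissible. To see this, let
$\Gamma$ be the kernel of $K_x^{1/2}$. Completing squares and summing over
images gives
\be
\psi_0(s-s')\,\phi(s+s',y)=\int dz\;\Gamma(s-z)\,\Gamma(s'-z)\,
(K_y\phi^p)(2z,y)\,,
\ee
where $z$ runs over the circle or the line.

Suppose $\psi$ is admissible. By the Schur product theorem,
$\psi^p(s-s')\phi^p(s+s',y)$ is positive semi-definite. It remains so if we
apply $K_y$ and average over independent Gaussian shifts of $s$ and $s'$, each
of variance $t/2$. These amount to independent shifts of $s+s'$ and $s-s'$,
each of variance $t$. By \eqref{eom}, $K_x\psi^p$ is therefore admissible, and
so are all the iterates $\Phi^n\psi_0$.

These iterates converge to a multiple of $f_R$. For $R=\infty$ they are
Gaussians, whose variances obey $v\to t+v/p$ and tend to $1/\beta$. For finite
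$R$, Jacobi's triple product gives $\psi_0=c\prod_j(1+r_j\cos\theta)$ with
summable $r_j\in(0,1)$. So $\psi_0$ obeys bounds of the form \eqref{sand}, and
(H2) and \eqref{conv} show that every limit point of its iterates is a
multiple of $f_R$.

Hence $f_R$ is admissible. The $2\times2$ determinant at the points
$(x\pm\epsilon)/2$ gives
\be
f_R(0)^2\,\phi(x+\epsilon,y)\,\phi(x-\epsilon,y)\ge
f_R(\epsilon)^2\,\phi(x,y)^2\,,
\ee
and \eqref{width} follows at order $\epsilon^2$.

For $R\le R_c$, \eqref{width} says that the periodic function $\ln\phi$ is
convex in $x$. It is therefore constant in $x$, which completes the proof of
(C).

\section{Descent relations at finite radius}\label{s5}

The functional $\tau[\phi]$ is multiplicative on products. Replacing a factor
$1$ by $f_R$ therefore multiplies it by $\tau(R)/2\pi R$. We now study this
ratio.

\paragraph{Monotonicity.}
For $R>R_c$, the operator $1-L$ of $f_R$ is invertible on even functions. The
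implicit function theorem, applied to even $C^2$ functions of $\theta$, gives
a smooth family of solutions for nearby radii. They are positive and
single-peaked by \eqref{sand}, so by (A) they are the $f_R$. Thus $f_R$ is
smooth in $R$.

Write $\phi=f_R$. Let a dot denote $\partial_R$ at fixed $\theta$, and let
$\langle\,\cdot\,\rangle$ denote the average over the circle. From
\eqref{eom},
\be
\dot\phi=L\dot\phi-\frac tR\,\partial_x^2\phi\,.
\ee
Multiply by $\phi^p$, average, and use $L\phi=p\phi$. Since
$\tau(R)/2\pi R=\langle\phi^{p+1}\rangle$, integration by parts gives
\be\label{ratio}
R\,\frac d{dR}\,\frac{\tau(R)}{2\pi R}
=-\frac{p+1}\beta\,\big\langle\phi^{p-1}(\partial_x\phi)^2\big\rangle
=\frac1\beta\,\big\langle\phi^{p+1}\partial_x^2\ln\phi\big\rangle\,.
\ee
The middle expression is negative. The last one gives
\be\label{force}
\frac{d\tau}{dR}=\frac{2\pi}\beta\,
\big\langle\phi^{p+1}(\beta+\partial_x^2\ln\phi)\big\rangle\,.
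\ee
Regard $f_R$ as a bounded solution on the line. Then \eqref{width} with
$R=\infty$ gives $\beta+\partial_x^2\ln f_R\ge0$. This function has average
$\beta$, so it is not identically zero, and $d\tau/dR>0$.

\paragraph{The two limits.}
The same bound gives $f_R(x)\ge f_R(0)e^{-\beta x^2/2}$. Inserting this in
\eqref{eom} at $x=0$, we find $f_R(0)\ge p^{-1/2}f_R(0)^p$. Also
$f_R(0)\le f_R(0)^p$, since $f_R$ is largest at the origin. Hence
\be
1\le f_R(0)\le f_\infty(0)\,.
\ee
Every sequence of radii therefore has a subsequence along which $f_R$
converges locally uniformly to a positive solution on the line. As
$R\downarrow R_c$ the limit has period $2\pi R_c$, so it equals $1$ by (C).
Thus $\tau(R)\to2\pi R_c$.

As $R\to\infty$, any limit is even and non-increasing on $[0,\infty)$. By
\eqref{eom} it tends to $0$ or $1$ at infinity. Suppose it tends to $1$. For
any fixed $\ell$ we then have $pf_R^{p-1}\ge\frac32$ on $(0,\ell)$ for some
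$R>\ell/\pi$. By (H1), the positive function $w=-\partial_xf_R$ obeys
$w\ge\frac32K_Dw$ there, with $K_D$ the Dirichlet heat operator of $(0,\ell)$.
Integrating against $\sin(\pi x/\ell)$ gives
$1\ge\frac32\,p^{-\pi^2/2\ell^2}$, which is false for large $\ell$. So the
limit vanishes at infinity, and by \eqref{line} it is $f_\infty$.

To control the tails, fix $x_1>0$ with $f_\infty(x_1)^{p-1}<\frac12$. For
large $R$, integrating \eqref{eom} over the circle gives
\be
\int f_R=\int f_R^p\le2x_1f_\infty(0)^p+\frac12\int f_R\,,
\ee
so $\int f_R$ stays bounded. The region $X\le|x|\le\pi R$ contributes at most
$f_R(X)^p\int f_R$ to $\tau(R)$. Letting $R\to\infty$ and then $X\to\infty$
gives $\tau(R)\to\tau(\infty)$. This proves (D).

\paragraph{The lightest solution.}
For $v\in L^2(M)$ define
\be\label{Q}
Q(v)=\frac{\|K^{1/2}v\|_{p+1}^2}{\|v\|_2^2}\,.
\ee
If $\phi$ is a non-zero solution, then $v=K^{1/2}\phi^p$ has $K^{1/2}v=\phi$
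and $\|v\|_2^2=\tau[\phi]$. Hence
\be\label{Qtau}
Q(v)=\tau[\phi]^{-\frac{p-1}{p+1}}\,.
\ee
Suppose that this $v$ maximises $Q$. The second variation gives
$\int V(K^{1/2}z)^2\le\int z^2$ for all $z$ orthogonal to $v$ in $L^2$. So
$K^{1/2}VK^{1/2}$ has at most one eigenvalue above $1$. Its non-zero spectrum
is that of $L$. Thus $\phi$ has one tachyon, and is given by \eqref{main}.

If $M$ is compact, $K^{1/2}:L^2\to L^{p+1}$ is compact and has a positive
kernel, so $Q$ has a non-negative maximiser. After rescaling, its
Euler--Lagrange equation is $v=K^{1/2}\phi^p$ with $\phi=K^{1/2}v$, so $\phi$
solves \eqref{eom}. We conclude that
\be\label{sharp}
\max Q=\Big(\prod_{i=1}^n\tau(R_i)\Big)^{-\frac{p-1}{p+1}}\,.
\ee

This formula also holds when some radii are infinite. To bound $Q$ it suffices
to consider $v\ge0$ of compact support. Replace the lines by large circles,
whose heat kernels dominate that of the line. Apply \eqref{sharp} there, and
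let the radii tend to infinity, using (D). The resulting bound is attained by
\eqref{main}.

By \eqref{Qtau} and \eqref{sharp}, every non-zero solution has
$\tau[\phi]\ge\prod_i\tau(R_i)$. In case of equality it gives a maximiser of
$Q$, and so has the form \eqref{main}. This completes the proof of (B).

\section{Arrays of branes on a circle}\label{s6}

Let $\phi_1\ne\phi_2$ be two solutions on the same circle. The functions
$\phi_1^p-\phi_2^p$ and $\phi_1-\phi_2=K(\phi_1^p-\phi_2^p)$ have the same
sign at every point; for even $p$ this holds because solutions are
non-negative. By (H3), {\em all zeros of $\phi_1-\phi_2$ are simple}. A
solution is therefore determined by its value and first derivative at one
point.

Comparing a solution with its mirror image, we see that it is even about each
critical point. A non-constant solution is thus even about two consecutive
critical points and strictly monotone between them. It has minimal period
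$2\pi R/N$ for some $N$, and is single-peaked on the circle of radius $R/N$.
If it has no zero, then by (A) it is a translate of $\pm f_{R/N}$, and
$R/N>R_c$.

If it has a zero, $p$ is odd. Comparison with minus its mirror image shows
that it is odd about that zero. In terms of the angle on the circle of radius
$R/N$, measured from the maximum, it obeys
\be\label{alt}
\phi(-\theta)=\phi(\theta)\,,\qquad\phi(\theta+\pi)=-\phi(\theta)\,,\qquad
\phi\ \hbox{non-increasing on }[0,\pi]\,.
\ee
It remains to show that every circle carries exactly one non-zero solution of
this type.

For existence, note that $\cos\theta$ obeys \eqref{alt}. For odd $p$ these
conditions are preserved by $\Phi$; the last one is preserved because of (H1),
applied to the derivative. By the first step of section \ref{s3}, any limit
point of $\Phi^n\cos\theta$ gives a solution.

For uniqueness, suppose that $\phi_1\ne\phi_2$ are two such solutions. Each is
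analytic, hence strictly decreasing, with its only maximum at $\theta=0$. So
$w_\alpha(\theta)=\phi_1(\theta)-\phi_2(\theta-\alpha)$ never vanishes
identically. Its zeros are all simple, so their number does not depend on
$\alpha$. Now $w_\pi=\phi_1+\phi_2$ vanishes only at $\pm\pi/2$. Since $w_0$
vanishes at these points, it has no other zeros. Hence
$\phi_1\phi_2(\phi_1^{p-1}-\phi_2^{p-1})$ is non-zero and of one sign away
from $\pm\pi/2$. This contradicts
\be
\int\phi_1^p\phi_2=\int\phi_1^pK\phi_2^p=\int\phi_1\phi_2^p\,,
\ee
and proves (E). In particular, the two families of \cite{BCK} exist, are
unique, and together with their repetitions exhaust the non-constant solutions
on a circle.

\section{Comments}\label{s7}

\begin{itemize}
\item Ghoshal and Sen \cite{GS} proposed a self-dual radius
$R_{sd}=\tau(\infty)/2\pi$ by equating flat space tensions. By (D),
$R_{sd}>R_c$ for every $p$, and at $R_{sd}$ the localised brane is already
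strictly lighter than the wrapped one. The two energies meet only at $R_c$,
where the solutions themselves merge and the first momentum mode of the
tachyon becomes massless.

\item They also asked whether the equation of motion describes separated
static branes. Among positive solutions of finite tension, \eqref{line}
excludes a separation along any non-compact direction. On a circle, (E) shows
that $N$ positive lumps can be in equilibrium exactly when they are equally
spaced, with spacing greater than $2\pi R_c$. The sign of \eqref{force} says
that the lumps in such an array attract at every spacing.

\item The assumption that the torus is rectangular cannot be dropped. Take a
hexagonal two-torus whose shortest momenta obey $k_1+k_2+k_3=0$ and $k_i^2=2$.
The solution $\phi=1$ then has one tachyon. Put $w=\sum_i\cos(k_i\cdot x)$ and
$K^{1/2}v=1+\epsilon w$. The quotient \eqref{Q} is unchanged to order
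$\epsilon^2$, and it increases at order $\epsilon^3$ because
$\langle w^3\rangle=\frac32$. So the maximiser of $Q$ is not constant, and it
gives a second solution with one tachyon.

\item Equation \eqref{sharp} gives the $L^2\to L^{p+1}$ norm of the heat
operator on a rectangular torus. For a single circle with $R\le R_c$ it is a
case of Weissler's hypercontractive inequality \cite{Weissler}. When all radii
are infinite it is a case of Lieb's theorem on Gaussian kernels \cite{Lieb}.
Factorisation of global maximisers can be deduced from Minkowski's inequality,
as in \cite{Lieb}, but that argument does not apply to local ones. Statement
(B) shows, at all radii, that $Q$ has no other positive local maximum.

\item We have not found a closed form for $\tau(R)$, nor classified the
solutions with several tachyons in more than one dimension. We have also not
compared the amplitudes on $f_R$ with a world-sheet calculation, as was done
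for $R=\infty$ in \cite{GS,Min}. By (B), any one-tachyon boundary condition on
a rectangular torus which is described by a real static solution of finite
tension must correspond to \eqref{main}. Such a calculation would therefore
have to reproduce the radius dependence of the tension found here.
\end{itemize}

\end{document}
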